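\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\repdim}{\operatorname{rep.dim}}
\newcommand{\op}{{\textit{op}}}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\rr}{\mathfrak r}
\newcommand{\CX}{\C/\X_T}

\begin{document}

\title[Representation dimension of cluster-tilted algebras]{Cluster-tilted
algebras have representation dimension at most three}
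\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the endomorphism algebra of a rigid object in the cluster
category of a finite dimensional hereditary algebra has representation
dimension at most three. This determines the representation dimension of
every cluster-tilted algebra. The bound also holds for rigid objects in higher
cluster categories and in the derived category. We construct resolutions in the
triangulated category, using the three subspace problem, and carry them to the
module category by a lifting lemma, whose proof uses a theorem of Buan and Marsh. We also give a
$2$-Calabi-Yau tilted algebra for which the bound fails.
\end{abstract}


\maketitle

\section*{Introduction}

Let $k$ be a field and $\Gamma$ a finite dimensional $k$-algebra. The
\emph{representation dimension} $\repdim\Gamma$ is the least global dimension
of $\End_{\Gamma}(M)$, where $M$ runs through the modules which are both
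generators and cogenerators. It was introduced by Auslander~\cite{auslander},
who showed that it is at most two exactly when $\Gamma$ has finite
representation type. It is always finite~\cite{iyama03}, and it can be
arbitrarily large~\cite{rouquier}. The value three is of particular interest,
since an algebra of representation dimension at most three has finite
finitistic dimension~\cite{it}.

Several classes of algebras built from a hereditary algebra $H$ are known to
satisfy this bound: $H$ itself~\cite{auslander}, tilted algebras~\cite{apt}
and iterated tilted algebras~\cite{chu} (see also~\cite{oppermann10} for
quasi-tilted algebras). We are concerned with the same question for
\emph{cluster-tilted algebras}~\cite{bmr}, that is, the algebras
$\End_{\C}(T)^{\op}$ where $T$ is a cluster-tilting object in the cluster
category $\C$ of $H$~\cite{bmrrt}. These usually have infinite global dimension.

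The problem was taken up by Gonz\'alez Chaio and Trepode~\cite{gt}, who obtained
the bound for cluster-concealed algebras, i.e.\ when $T$ has no regular summands.
For tame $H$ it is also known (see~\cite{gs}), and it is now a special case of
the theorem of Chen-Chen-Wen-Xia~\cite{ccwx} that every tame algebra over an
algebraically closed field has representation dimension at most three. To our
knowledge, the remaining case, in which $H$ is wild and $T$ has regular
summands, has been open. We settle it here, and we only require $T$ to be
\emph{rigid}, i.e.\ to satisfy $\Hom_{\C}(T,\Sigma T)=0$.

For rigid $T$, Buan and Marsh~\cite{bm} describe the module category
as a localisation of $\C$. Let $\X_T$ be the class of objects on which
$\Hom_{\C}(T,-)$ vanishes. They show that the regular morphisms in $\CX$ admit
a calculus of fractions, and that inverting them gives
$\module\End_{\C}(T)^{\op}$. We move the problem into $\C$ by Lemma~\ref{l:denominators}, whose proof uses their result. It turns
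out to be enough to find an object $M$, containing $T$, $\Sigma T$ and $\nu T$ in
its additive closure, such that every object of $\C$ has an $\add M$-resolution of
length one. Here $\nu$ is the Serre functor.

The gain is that $T$, $\Sigma T$ and $\nu T$ are all rigid, and that there are
only three of them. Three rigid $H$-modules determine three submodules of any
$H$-module, namely their traces. There are only nine indecomposable ways of
placing three subspaces in a vector space, and we build $M$ from these. In this way we
obtain:
\vskip 0.3cm
\noindent \textbf{Theorem.}
\emph{Let $H$ be a finite dimensional hereditary algebra over a field. Let $\C$
be the cluster category of $H$, an $m$-cluster category of $H$, or the bounded
derived category of $H$, and let $T$ be a rigid object in $\C$. Then
$$\repdim\End_{\C}(T)^{\op}\leq 3.$$
In particular, a cluster-tilted algebra has representation dimension exactly
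three unless it has finite representation type.}
\vskip 0.3cm

Besides cluster-tilted algebras, this covers their idempotent subalgebras
$e\Gamma e$, the $m$-cluster-tilted algebras, and the endomorphism algebras of
silting complexes over $H$. We do not treat cluster categories of weighted
projective lines, since our construction uses the projective $H$-modules.

Two natural extensions are false. The construction of $M$ is impossible in
general for four rigid modules, and the endomorphism algebra of a
cluster-tilting object in an arbitrary $2$-Calabi-Yau category can have
representation dimension greater than three. For these two facts we use
Oppermann's method of lattices~\cite{oppermann09}. We also note that the torsion
pair of a single tilting module is the main tool in the tilted case~\cite{apt},
and that our treatment of exact sequences relative to a module comes from
Auslander-Solberg~\cite{as}.

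Section~\ref{s:notation} fixes our conventions. In Section~\ref{s:three}, we
show that $H$-modules with three submodules form a hereditary category in a
suitable sense, and in Section~\ref{s:rigid} we use this to construct $M$ in
$\module H$. In Section~\ref{s:orbit}, we pass to orbit categories of the
derived category. Section~\ref{s:localisation} contains the passage from $\C$ to
the module category, and in Section~\ref{s:main} we deduce the theorem. The two
counterexamples are given in Section~\ref{s:four}.

\section{Notation}
\label{s:notation}

Algebras are $k$-algebras and functors are $k$-linear. For an algebra $\Gamma$,
we write $\module\Gamma$ for the category of finite dimensional left modules, and
we put $D=\Hom_k(-,k)$. Unadorned tensor products are over $k$. Triangulated
categories are assumed to be skeletally small, $\Hom$-finite and Krull-Schmidt,
with suspension $\Sigma$ and a Serre functor $\nu$, so that
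$\Hom(X,\nu Y)\simeq D\Hom(Y,X)$. We write $\add M$ for the class of summands of
finite direct sums of copies of $M$. A morphism $M_0\to X$ with $M_0$ in $\add M$ is a
\emph{right $\add M$-approximation} if every morphism $M\to X$ factors through it.

Let $\Gamma$ be finite dimensional and let $M$ be in $\module\Gamma$. A short
exact sequence is \emph{$M$-exact} if $\Hom_{\Gamma}(M,-)$ leaves it exact. We
call $M$ a \emph{hereditary generator} if $\Gamma$ lies in $\add M$ and every $X$
in $\module\Gamma$ has an $M$-exact sequence
$$0\to M_1\to M_0\to X\to 0$$
with $M_0$ and $M_1$ in $\add M$. The following is due to Auslander; see
also~\cite[Lemma 2.1]{ehis}.

\begin{lemma} \cite{auslander} \label{l:auslander}
We have $\repdim\Gamma\leq 3$ if and only if there is a hereditary generator $M$
such that $D\Gamma$ lies in $\add M$.
\end{lemma}

Similarly, we call an object $M$ of a triangulated category a \emph{hereditary
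generator} if every object $X$ lies in a triangle
$$M_1\to M_0\to X\to\Sigma M_1$$
where $M_0\to X$ is a right $\add M$-approximation and $M_1$ is in $\add M$.

From now on, $H$ is a finite dimensional hereditary algebra. An $H$-module $U$ is
\emph{rigid} if $\Ext^1_H(U,U)=0$. The number of non-isomorphic indecomposable
summands of a rigid module is at most the number of simple
$H$-modules~\cite{bongartz}. We write $\Fac U$ for the class of quotients of modules
in $\add U$. The \emph{trace} of $U$ in a module $X$ is the sum of the images of
all maps $U\to X$. It is functorial in $X$.

\begin{lemma} \label{l:trace}
Let $U$ be a rigid $H$-module, and let $tX$ denote its trace in $X$.
\begin{itemize}
\item[(a)] The functor $\Ext^1_H(U,-)$ vanishes on $\Fac U$, and $\Fac U$ is
closed under extensions.
\item[(b)] A submodule $Y$ of $X$ is equal to $tX$ if and only if $Y$ lies in
$\Fac U$ and $\Hom_H(U,X/Y)=0$.
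\end{itemize}
\end{lemma}

\begin{proof}
The vanishing holds because $\Ext^1_H(U,-)$ is right exact. Hence, if a
submodule $Y$ of $X$ lies in $\Fac U$, every map $U\to X/Y$ lifts to $X$. This
gives the rest of (a), and it shows that $\Hom_H(U,X/tX)=0$. Conversely, the two
conditions in (b) give $Y\subseteq tX$ and $tX\subseteq Y$, respectively.
\end{proof}

\section{Modules with three submodules}
\label{s:three}

Let $\A$ be the category of finite dimensional vector spaces $Z$ equipped with
three subspaces $Z_1,Z_2,Z_3$. Morphisms are the linear maps respecting the
subspaces. By the classification of representations of a quiver of type
$D_4$~\cite{gabriel}, every object of $\A$ is a direct sum of copies of nine
indecomposable objects. Eight of them are one-dimensional, and the ninth is a
plane with three distinct lines. Each has endomorphism algebra $k$. We denote the
set of these nine objects by $\Z$.

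Let $\B$ be the category of finite dimensional $H$-modules equipped with three
submodules. Equivalently, an object of $\B$ is an object $X$ of $\A$ together
with an algebra homomorphism $H\to\End_{\A}(X)$. We call a sequence
$0\to X'\to X\to X''\to 0$ in $\B$ a \emph{conflation} if it is split exact
in $\A$.

Let $G$ be the direct sum of the objects in $\Z$, let $R=\End_{\A}(G)$, and let
$\rr$ be the radical of $R$. Then $R/\rr\simeq k^9$. The functor
$\Hom_{\A}(G,-)$ is an equivalence from $\A$ to the category of finitely
generated projective right $R$-modules. It therefore identifies $\B$ with the
category of finite dimensional $H$-$R$-bimodules which are projective over $R$.
We write $\Ext^i_{\B}$ for the extension groups of these bimodules over
$H\otimes R^{\op}$.

An extension of two such bimodules splits over $R$, so its middle term is again
projective over $R$. Thus conflations correspond exactly to short exact
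sequences of bimodules with end terms in $\B$, and they are classified by
$\Ext^1_{\B}$.

\begin{proposition} \label{p:ext2}
We have $\Ext^2_{\B}(X,Y)=0$ for all $X$ and $Y$ in $\B$.
\end{proposition}

\begin{proof}
Regard $X$ as a bimodule, and choose an exact sequence $0\to K\to P\to X\to 0$
with $P$ finitely generated and free over $H\otimes R^{\op}$. The sequence splits over
$R$. Hence $K$ is projective over $R$, and $K/K\rr\to P/P\rr$ is injective. The
algebra $H\otimes(R/\rr)^{\op}\simeq H^9$ is hereditary and $P/P\rr$ is free over
it, so $K/K\rr$ is projective over it. Therefore $K/K\rr\simeq P'/P'\rr$ for a
projective bimodule
$$P'=\bigoplus_{Z\in\Z}P_Z\otimes e_ZR,$$
where the $P_Z$ are projective $H$-modules and $e_Z\in R$ is the projection onto
$Z$. Lift this isomorphism to a bimodule map $P'\to K$. This is a map of finitely generated
projective $R$-modules which is invertible modulo the radical, so it is
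invertible. Hence $X$ has projective dimension at most one.
\end{proof}

\section{Three rigid modules}
\label{s:rigid}

The aim of this section is the following result. Note that no condition is
imposed on $\Ext^1_H(U_i,U_j)$ for $i\neq j$.

\begin{theorem} \label{t:modules}
Let $U_1,U_2,U_3$ be rigid $H$-modules. Then there is a hereditary generator $M$
in $\module H$ such that $U_1\oplus U_2\oplus U_3$ lies in $\add M$.
\end{theorem}

We first define $M$, and then establish two lemmas about it. Let $t_iX$ be the
trace of $U_i$ in $X$, and consider the functor
$$\Phi\colon\module H\to\B,\qquad \Phi X=(X;\,t_1X,\,t_2X,\,t_3X).$$

Let $U_i'=U_i^{d}$, where $d=\dim U_i$, and let $u_i\in U_i'$ be an element whose
components form a basis of $U_i$. Put $U_i''=U_i'/Hu_i$. The elements of $t_iX$ are
exactly the elements $f(u_i)$ with $f\colon U_i'\to X$. So evaluation at $u_i$
gives an exact sequence, natural in $X$:
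\begin{equation} \label{e:trace}
0\to\Hom_H(U_i'',X)\to\Hom_H(U_i',X)\to t_iX\to 0.
\end{equation}

For $Z$ in $\Z$, let $M_Z$ be the quotient of
$$(H\otimes Z)\oplus\bigoplus_{i=1}^3(U_i'\otimes Z_i)$$
by the submodule generated by the elements $1\otimes z-u_i\otimes z$, for
$z\in Z_i$ and $i=1,2,3$. A map $M_Z\to X$ consists of linear maps
$g\colon Z\to X$ and $f_i\colon Z_i\to\Hom_H(U_i',X)$ such that
$g(z)=f_i(z)(u_i)$ for all $z\in Z_i$. By~\eqref{e:trace}, a linear map $g$ occurs
in this way if and only if $g(Z_i)\subseteq t_iX$ for each $i$. We obtain a second
natural exact sequence:
\begin{equation} \label{e:MZ}
0\to\bigoplus_{i=1}^3\Hom_H(U_i''\otimes Z_i,X)\to\Hom_H(M_Z,X)
\to\Hom_{\A}(Z,\Phi X)\to 0.
\end{equation}
We set
$$M=H\oplus\bigoplus_{i=1}^3(U_i\oplus U_i'')\oplus\bigoplus_{Z\in\Z}M_Z.$$
This module is finite dimensional because $\Z$ is finite.

\begin{lemma} \label{l:conflation}
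A short exact sequence $\varepsilon\colon 0\to X'\to X\to X''\to 0$ in
$\module H$ is $M$-exact if and only if $\Phi\varepsilon$ is a conflation.
\end{lemma}

\begin{proof}
Evaluating~\eqref{e:trace} or~\eqref{e:MZ} on $\varepsilon$ gives a short exact
sequence of complexes. If two of the three complexes are exact, so is the third.

Suppose that $\varepsilon$ is $M$-exact. By~\eqref{e:MZ}, the complex
$\Hom_{\A}(Z,\Phi\varepsilon)$ is exact for every $Z$ in $\Z$. So
$\Phi\varepsilon$ corresponds to a short exact sequence of bimodules, and it is
a conflation.

Suppose instead that $\Phi\varepsilon$ is a conflation. Since it splits in $\A$,
the complexes $t_i\varepsilon$ and $\Hom_{\A}(Z,\Phi\varepsilon)$ are exact. By
Lemma~\ref{l:trace}(a), we have $\Ext^1_H(U_i,t_iX')=0$, so
$\Hom_H(U_i,\varepsilon)=\Hom_H(U_i,t_i\varepsilon)$ is exact. Now~\eqref{e:trace}
shows that $\Hom_H(U_i'',\varepsilon)$ is exact, and then~\eqref{e:MZ} shows that
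$\Hom_H(M_Z,\varepsilon)$ is exact.
\end{proof}

\begin{lemma} \label{l:ext1}
If $M_0$ lies in $\add M$, then $\Ext^1_{\B}(\Phi M_0,\Phi X)=0$ for every $X$ in
$\module H$.
\end{lemma}

\begin{proof}
Consider a conflation
$$0\to\Phi X\to(Y;\,Y_1,Y_2,Y_3)\to\Phi M_0\to 0,$$
and let $\varepsilon$ be the underlying sequence of $H$-modules. For each $i$ we
have exact sequences
$$0\to t_iX\to Y_i\to t_iM_0\to 0,\qquad
0\to X/t_iX\to Y/Y_i\to M_0/t_iM_0\to 0.$$
By Lemma~\ref{l:trace}, the first shows that $Y_i$ lies in $\Fac U_i$, and the
second shows that $\Hom_H(U_i,Y/Y_i)=0$. Hence $Y_i=t_iY$, and the given
conflation is $\Phi\varepsilon$. By Lemma~\ref{l:conflation}, $\varepsilon$ is
$M$-exact. As it ends in $M_0$, it splits, and so does $\Phi\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:modules}]
Let $X$ be in $\module H$. Right $\add M$-approximations exist, and they are
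surjective since $H$ lies in $\add M$. So there are $M$-exact sequences
$$\varepsilon\colon 0\to K\to M_0\to X\to 0,\qquad
\varepsilon'\colon 0\to K'\to M_1\to K\to 0$$
with $M_0$ and $M_1$ in $\add M$. By Lemma~\ref{l:conflation},
$\Phi\varepsilon$ and $\Phi\varepsilon'$ are conflations. The first gives an
exact sequence
$$\Ext^1_{\B}(\Phi M_0,\Phi K')\to\Ext^1_{\B}(\Phi K,\Phi K')\to
\Ext^2_{\B}(\Phi X,\Phi K').$$
The outer terms vanish, by Lemma~\ref{l:ext1} and Proposition~\ref{p:ext2}. Hence
$\Phi\varepsilon'$ splits in $\B$. In particular $\varepsilon'$ splits, so $K$
lies in $\add M$, and $\varepsilon$ is the required sequence.
\end{proof}

\section{Orbit categories}
\label{s:orbit}

Let $\D$ be the bounded derived category of $\module H$. Each indecomposable
object of $\D$ has the form $\Sigma^jX$ for an indecomposable module
$X$~\cite{happel}, and we call $j$ its \emph{degree}. For indecomposable objects
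$Y$ and $X$ of $\D$, we have
\begin{equation} \label{e:degree}
\Hom_{\D}(Y,X)\neq 0\quad\Longrightarrow\quad \deg X-\deg Y\in\{0,1\}.
\end{equation}

Let $F$ be a triangle autoequivalence of $\D$, and suppose that there is an
integer $b$ such that
$$1\leq\deg FX-\deg X\leq b$$
for all indecomposable $X$. By an \emph{orbit category} of $\D$ we mean a
triangulated category $\C$ equipped, for some such $F$, with a dense triangle
functor $\pi\colon\D\to\C$ and an isomorphism $\pi F\simeq\pi$ which induce bijections
\begin{equation} \label{e:orbit}
\bigoplus_{i\in\mathbb Z}\Hom_{\D}(F^iY,X)\to\Hom_{\C}(\pi Y,\pi X).
\end{equation}

The main example is given by $F=\tau^{-1}\Sigma^m$, where $m\geq 1$ and $\tau$ is
the Auslander-Reiten translation. This functor raises degrees by $m$ or $m+1$.
The category $\D/F$ is the \emph{$m$-cluster category}, and for $m=1$ it is the
cluster category. It is an orbit category in the above sense, with Serre functor
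$\Sigma^{m+1}$; see~\cite{bmrrt,keller}.

\begin{proposition} \label{p:orbit}
Let $T_1,T_2,T_3$ be rigid objects in an orbit category $\C$ of $\D$. Then $\C$
has a hereditary generator $M$ such that $T_1\oplus T_2\oplus T_3$ lies in
$\add M$.
\end{proposition}

\begin{proof}
Let $\F$ be the class of indecomposable objects $X$ of $\D$ with $\deg X\geq 0$
and $\deg F^{-1}X<0$. Their degrees lie between $0$ and $b-1$. For each
indecomposable $Y$ there is exactly one $i$ such that $F^iY$ lies in $\F$. So every
object of $\C$ is a finite direct sum of objects $\pi X$ with $X$ in $\F$.
Applying~\eqref{e:degree} to $F^{-1}Y$ and $F^{-1}X$, we also see that:
\begin{itemize}
\item[($*$)] if $X$ lies in $\F$, and $Y$ is indecomposable with $\deg Y\geq 0$
and $\Hom_{\D}(Y,X)\neq 0$, then $Y$ lies in $\F$.
\end{itemize}

Fix $j$ with $0\leq j<b$. For $l=1,2,3$, consider the indecomposable modules $U$
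such that $\pi\Sigma^jU$ lies in $\add T_l$. Since $\pi$ is faithful and $T_l$ is
rigid, $\Ext^1_H$ vanishes on any pair of them. So there are finitely many up to
isomorphism, and their direct sum is rigid. By Theorem~\ref{t:modules}, there is a
hereditary generator $M^{(j)}$ in $\module H$ whose additive closure contains these three rigid
modules.

Let $N$ be the direct sum of those indecomposable summands of
$\bigoplus_{0\leq j<b}\Sigma^jM^{(j)}$ which lie in $\F$, and put $M=\pi N$. By
construction, each $T_l$ lies in $\add M$. It remains to find the required
triangle for an object $\pi X$, where $X=\Sigma^jX_0$ lies in $\F$ and $X_0$ is a module.

Choose an $M^{(j)}$-exact sequence $0\to M_1\to M_0\to X_0\to 0$ with $M_0$ and
$M_1$ in $\add M^{(j)}$. After cancelling summands, we may assume that no non-zero
summand of $M_0$ is mapped to zero. Then ($*$) shows that $\Sigma^jM_0$ lies in
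$\add N$. Each indecomposable summand of $M_1$ has a non-zero map to an
indecomposable summand of $M_0$, so $\Sigma^jM_1$ lies in $\add N$, again by
($*$). We have a triangle
$$\Sigma^jM_1\to\Sigma^jM_0\to X\overset{\delta}{\to}\Sigma^{j+1}M_1.$$

Let $Y$ be an indecomposable summand of $N$, and let $f\colon F^iY\to X$ be
non-zero. We claim that $\delta f=0$. If $\deg F^iY<j$, then
$\Hom_{\D}(F^iY,\Sigma^{j+1}M_1)=0$ by~\eqref{e:degree}. Otherwise
$\deg F^iY=j$, so $F^iY$ lies in $\F$ by ($*$), and hence $i=0$. Then $Y$ lies in
$\add\Sigma^jM^{(j)}$, so $f$ factors through $\Sigma^jM_0\to X$. This proves the
claim.

By~\eqref{e:orbit}, the composition of $\pi\delta$ with any morphism $M\to\pi X$
is zero. So $\pi\Sigma^jM_0\to\pi X$ is a right $\add M$-approximation, and the
image of the above triangle under $\pi$ is as required.
\end{proof}

\section{Localisation}
\label{s:localisation}

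In this section, $\C$ is any triangulated category as in
Section~\ref{s:notation}, and $T$ is a rigid object in $\C$. We put
$\Gamma=\End_{\C}(T)^{\op}$ and
$$E=\Hom_{\C}(T,-)\colon\C\to\module\Gamma.$$
Let $\X_T$ consist of the objects $X$ with $EX=0$, and let $\CX$ be the factor
category of $\C$ by the morphisms which factor through $\X_T$. A morphism is
\emph{regular} if it is both a monomorphism and an epimorphism. We need the
following results of Buan and Marsh.

\begin{theorem} \cite[Lemma 3.3, Theorems 5.1 and 5.7, Lemma 7.3]{bm} \label{t:bm}
\begin{itemize}
\item[(a)] Let $\Sigma^{-1}Z\overset{h}{\to}X\overset{s}{\to}X'\overset{g}{\to}Z$
be a triangle. Then $s$ is regular in $\CX$ if and only if $g$ and $h$ both factor
through $\X_T$.
\item[(b)] The regular morphisms in $\CX$ admit a calculus of left fractions, and
$E$ induces an equivalence from the localisation of $\CX$ at these morphisms to
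$\module\Gamma$.
\end{itemize}
\end{theorem}

By (b), every homomorphism $EY\to EX$ can be written as $(Es)^{-1}Ef$, where
$f\colon Y\to X'$ and $s\colon X\to X'$ are morphisms in $\C$ and $s$ is regular
in $\CX$. Because of the denominators, $E$ need not take approximations to
approximations. However, the denominators can be cleared if $X$ is chosen
suitably.

\begin{lemma} \label{l:denominators}
Every module in $\module\Gamma$ is isomorphic to $EX$ for an object $X$ such that
$$\Hom_{\C}(Y,X)\to\Hom_{\Gamma}(EY,EX)$$
is surjective for all $Y$ in $\C$.
\end{lemma}

\begin{proof}
Serre duality gives $E\nu T'\simeq D\Hom_{\C}(T',T)$ for $T'$ in $\add T$, so $E$
restricts to an equivalence from $\add\nu T$ to the injective modules. It also
shows that there are no non-zero morphisms from $\X_T$ to $\add\nu T$, and that
$E\Sigma^{-1}\nu T\simeq D\Hom_{\C}(T,\Sigma T)=0$.

The given module is therefore isomorphic to the kernel of $Ed$, for some morphism $d$ in
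$\add\nu T$. Complete $d$ to a triangle
$$\Sigma^{-1}I^1\to X\overset{e}{\to}I^0\overset{d}{\to}I^1.$$
Then $Ee$ is injective, and it identifies $EX$ with the kernel of $Ed$.

Let $s\colon X\to X'$ be regular in $\CX$, and let $g$ and $h$ be as in
Theorem~\ref{t:bm}(a). Since $h$ factors through $\X_T$, we have $eh=0$, so $e=e's$
for some $e'\colon X'\to I^0$. As $de's=0$, the morphism $de'$ factors through
$g$, and hence through $\X_T$. So $de'=0$, and $e'=er$ for some $r\colon X'\to X$.
Now $ers=e$, and the injectivity of $Ee$ gives $Er=(Es)^{-1}$. Thus any fraction
$(Es)^{-1}Ef$ is equal to $E(rf)$.
\end{proof}

\begin{proposition} \label{p:transfer}
Suppose that $\C$ has a hereditary generator $M$ such that
$T\oplus\Sigma T\oplus\nu T$ lies in $\add M$. Then $EM$ is a hereditary
generator in $\module\Gamma$, and $D\Gamma$ lies in $\add EM$.
\end{proposition}

\begin{proof}
The modules $ET\simeq\Gamma$ and $E\nu T\simeq D\Gamma$ lie in $\add EM$. Write a
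given module as $EX$, with $X$ as in Lemma~\ref{l:denominators}, and choose a
triangle
$$M_1\to M_0\overset{p}{\to}X\overset{\delta}{\to}\Sigma M_1$$
where $p$ is a right $\add M$-approximation and $M_1$ lies in $\add M$. Then
$\Hom_{\C}(M,\delta)=0$. Since $T$ and $\Sigma T$ lie in $\add M$, both $E\delta$
and $E\Sigma^{-1}\delta$ vanish. Hence the sequence
$$0\to EM_1\to EM_0\overset{Ep}{\longrightarrow}EX\to 0$$
is exact. By the choice of $X$, any homomorphism $EM\to EX$ has the form $Ef$.
Since $f$ factors through $p$, the sequence is $EM$-exact.
\end{proof}

\section{The representation dimension of $\End_{\C}(T)^{\op}$ is at most three}
\label{s:main}

We can now put the pieces together.

\begin{theorem} \label{t:main}
Let $H$ be a finite dimensional hereditary algebra over a field, with bounded
derived category $\D$. Let $\C$ be either $\D$ or an orbit category of $\D$ in
the sense of Section~\ref{s:orbit}, and let $T$ be a rigid object in $\C$. Then
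$$\repdim\End_{\C}(T)^{\op}\leq 3.$$
\end{theorem}

\begin{proof}
Suppose first that $\C$ is an orbit category. The objects $T$, $\Sigma T$ and
$\nu T$ are rigid, since $\nu$ is an autoequivalence commuting with $\Sigma$.
By Proposition~\ref{p:orbit}, they lie in $\add M$ for a hereditary generator $M$
of $\C$. The bound follows from Proposition~\ref{p:transfer} and
Lemma~\ref{l:auslander}.

Now let $\C=\D$, and put $F=\tau^{-1}\Sigma^m$. If $m$ is large enough,
then~\eqref{e:degree} gives $\Hom_{\D}(F^iT,T\oplus\Sigma T)=0$ for all $i\neq 0$.
So $\pi T$ is rigid in the $m$-cluster category and has the same endomorphism
algebra as $T$, and the first case applies.
\end{proof}

\begin{corollary}
Let $T$ be a cluster-tilting object in the cluster category $\C$ of $H$, and let
$\Gamma=\End_{\C}(T)^{\op}$. Then $\repdim\Gamma\leq 2$ if $H$ has finite
representation type, and $\repdim\Gamma=3$ otherwise.
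\end{corollary}

\begin{proof}
By~\cite[Thm.\ 2.2]{bmr}, we have $\module\Gamma\simeq\C/\add\Sigma T$, so $\Gamma$ has
finite representation type if and only if $H$ does. By~\cite{auslander}, this holds if and
only if $\repdim\Gamma\leq 2$. Now apply Theorem~\ref{t:main}.
\end{proof}

The theorem of Igusa and Todorov~\cite{it} quoted in the introduction gives:

\begin{corollary}
Every algebra $\End_{\C}(T)^{\op}$ as in Theorem~\ref{t:main}, and in particular
every $m$-cluster-tilted algebra, has finite (little) finitistic dimension.
\end{corollary}

\section{Four subspaces}
\label{s:four}

In this section, $k$ is algebraically closed of characteristic zero. We show that
Theorem~\ref{t:modules} does not extend to four rigid modules, and that
Theorem~\ref{t:main} does not extend to all $2$-Calabi-Yau categories. Both
failures come from the cross-ratio of four lines in a plane.

Let $S=k[\lambda,\mu]$, and let $\ell_0,\ell_1,\ell_2,\ell_3$ be the direct summands
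of $S^2$ generated by $(1,0)$, $(0,1)$, $(1,1)$ and $(1,\mu)$, respectively. Let
$\Lambda$ be the tensor product of the Kronecker algebra with the path algebra of
the quiver having four sources, each with one arrow to a common sink. A
$\Lambda$-module thus consists of four maps of Kronecker modules with a common
target. For a finite dimensional $S$-module $Y$, let $\Psi Y$ be the
$\Lambda$-module given by the Kronecker module
$$1,\lambda\colon Y^2\rightrightarrows Y^2$$
and the inclusions of its four submodules
$\ell_i\otimes_SY\rightrightarrows\ell_i\otimes_SY$. The next lemma is a relative
form of the argument in~\cite{oppermann09}.

\begin{lemma} \label{l:lattice}
Let $\Gamma$ be a finite dimensional algebra and let $M$ be in $\module\Gamma$. Let $L$
be a $\Gamma$-$S$-bimodule which is free of finite rank over $S$, and let
$\Theta\colon\module\Gamma\to\module\Lambda$ be a functor taking $M$-exact
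sequences to short exact sequences. Suppose that $\Psi$ is a direct summand of the
functor $\Theta(L\otimes_S-)$. Then $M$ is not a hereditary generator.
\end{lemma}

\begin{proof}
A free presentation of $M$ gives an $S$-linear map $\varphi\colon L^q\to L^r$ such
that $\Hom_{\Gamma}(M,L\otimes_SY)$ is the kernel of $\varphi\otimes_SY$. Choose a
non-zero $h\in S$ such that the cokernel of $\varphi$ becomes projective over
$S[h^{-1}]$. The image and kernel of $\varphi$ then become direct summands, so
$\Hom_{\Gamma}(M,L\otimes_S-)$ is exact on $S[h^{-1}]$-modules.

Choose $(a,c)\in k^2$ with $h(a,c)\neq 0$. Let $\eta_1$ and $\eta_2$ be the
self-extensions of $Y=S/(\lambda-a,\mu-c)$ with middle terms
$$S/((\lambda-a)^2,\mu-c)\quad\text{and}\quad S/(\lambda-a,(\mu-c)^2).$$
Then $\xi_i=L\otimes_S\eta_i$ is an $M$-exact self-extension of $X=L\otimes_SY$.

Suppose that there is an $M$-exact sequence
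$\varepsilon\colon 0\to M_1\to M_0\to X\to 0$ with $M_0$ and $M_1$ in $\add M$.
Since $\xi_1$ is $M$-exact, there is a morphism of sequences
$\varepsilon\to\xi_1$ which is the identity on the right hand terms. Let
$g\colon M_1\to X$ be the map on the left hand terms. Since $\xi_2$ is $M$-exact,
$g$ factors through the epimorphism in $\xi_2$. Applying $\Theta$, we obtain the
equations $\Theta\xi_1=\Theta g\cdot\Theta\varepsilon$ and
$\Theta\xi_2\cdot\Theta g=0$ between Yoneda products. Hence
$\Theta\xi_2\cdot\Theta\xi_1=0$, and so $\Psi\eta_2\cdot\Psi\eta_1=0$.

On the other hand, $\Psi Y=V\otimes W$, where $V$ is the Kronecker module
$1,a\colon k\rightrightarrows k$ and $W$ is the plane with the four lines
$\ell_i\otimes_SY$. Moreover, $\Psi\eta_1=\alpha\otimes W$ and
$\Psi\eta_2=V\otimes\beta$ for self-extensions $\alpha$ of $V$ and $\beta$ of $W$.
The middle terms of $\alpha$ and $\beta$ have the local endomorphism algebras
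$k[\lambda]/(\lambda-a)^2$ and $k[\mu]/(\mu-c)^2$, so neither extension splits. By the
K\"unneth formula, $\Psi\eta_2\cdot\Psi\eta_1=\pm\,\alpha\otimes\beta$ is non-zero,
a contradiction.
\end{proof}

\begin{proposition}
Let $H$ be the path algebra of the quiver with two arrows $v\rightrightarrows w$
and four further vertices $c_0,\ldots,c_3$, each with one arrow to $v$. There are
four rigid $H$-modules whose direct sum does not lie in $\add M$ for any
hereditary generator $M$.
\end{proposition}

\begin{proof}
Let $U_i$ be the indecomposable projective module at $c_i$, and define $t_i$,
$U_i'$, $u_i$ and $U_i''$ as in Section~\ref{s:rigid}. If $X$ lies in $\Fac U_i$,
then~\eqref{e:trace} shows that every map $Hu_i\to X$ extends to the projective
module $U_i'$, so $\Ext^1_H(U_i'',X)=0$. Hence $U_i\oplus U_i''$ is rigid.

Suppose that these four modules lie in $\add M$. By~\eqref{e:trace}, each $t_i$ is
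exact on $M$-exact sequences. Let $\Theta X$ be the restriction of the four inclusions
$t_iX\to X$ to the vertices $v$ and $w$. Let $L$ be the representation
with $1,\lambda\colon S^2\rightrightarrows S^2$ on $v\rightrightarrows w$ and with the
inclusion $\ell_i\to S^2$ on $c_i\to v$. Then $\Theta(L\otimes_S-)\simeq\Psi$, and
Lemma~\ref{l:lattice} applies.
\end{proof}

For the second example, let $\zeta$ be a primitive $15$th root of unity, and let
$A$ be the ring of invariants of $k[[x,y,z]]$ under
$(x,y,z)\mapsto(\zeta x,\zeta y,\zeta^{-2}z)$. This is a Gorenstein isolated
singularity of dimension three. The stable category $\C$ of maximal
Cohen-Macaulay $A$-modules is $\Hom$-finite and $2$-Calabi-Yau, and $T=k[[x,y,z]]$
is a cluster-tilting object in $\C$. Its endomorphism algebra is the quotient of the skew
group algebra by the ideal generated by the idempotent of the trivial
representation; see~\cite{iyama07,air}. Hence, for
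$\Gamma=\End_{\C}(T)^{\op}$, we may identify $\module\Gamma$ with the category of
finite dimensional $\mathbb Z/15$-graded $k[[x,y,z]]$-modules $X$ with $X_0=0$,
where $x,y,z$ have degrees $1,1,-2$.

\begin{proposition}
This $2$-Calabi-Yau tilted algebra $\Gamma$ satisfies $\repdim\Gamma\geq 4$.
\end{proposition}

\begin{proof}
For $X$ in $\module\Gamma$, let $\Theta X$ consist of the four maps of Kronecker
modules
$$x^{6-2i}z^i\colon(X_{4i+1}\rightrightarrows X_{4i+2})\to
(X_7\rightrightarrows X_8),\qquad 0\leq i\leq 3,$$
where the double arrows are given by $x$ and $y$. This defines an exact functor
$\Theta\colon\module\Gamma\to\module\Lambda$.

For $0\leq p\leq 7$ and $0\leq q\leq 3$, put $i=\lfloor p/2\rfloor$ and
$$L_{p,q}=\begin{cases}
0&\text{if } i+q<3,\\
\ell_i&\text{if } i+q=3,\\
S^2&\text{if } i+q>3.
\end{cases}$$
Let $L$ be the direct sum of the $L_{p,q}$. Let $x$ and $z$ act by the inclusions
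$L_{p,q}\to L_{p+1,q}$ and $L_{p,q}\to L_{p,q+1}$, and by zero when $p=7$ or $q=3$,
respectively. Let $y$ act as $\lambda x$. These three operators are nilpotent and commute.
Give $L_{p,q}$ the degree $p-2q+7$. This lies between $1$ and $14$, so $L$ is a
$\Gamma$-$S$-bimodule, and it is free over $S$.

For $\epsilon=0,1$, the parts of $L$ of degrees $4i+1+\epsilon$ and $7+\epsilon$
are the sums of the $L_{p,q}$ with
$$(p,q)=(2i+\epsilon,3-i)+n(2,1)\quad\text{and}\quad
(p,q)=(6+\epsilon,3)+n(2,1),$$
respectively, where $n$ is an integer. All the structure maps of
$\Theta(L\otimes_SY)$ preserve $n$, and the part with $n=0$ is $\Psi Y$. So $\Psi$
is a direct summand of $\Theta(L\otimes_S-)$. By Lemma~\ref{l:lattice}, there is no
hereditary generator in $\module\Gamma$, and the result follows from
Lemma~\ref{l:auslander}.
\end{proof}

\end{document}
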